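\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=3.18cm,right=3.18cm,top=2.54cm,bottom=2.54cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\gHom}{\underline{Hom}}
\DeclareMathOperator{\gExt}{\underline{Ext}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\D}{\mathbf{D}}

\begin{document}

\setcounter{tocdepth}{1}

\title[Balanced Dualizing Complexes over AS-Gorenstein Algebras]
{Commonly Graded AS-Gorenstein Algebras and Their Balanced Dualizing Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

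\begin{abstract}
In this article, we give a short proof of the theorem of Li and Wu that every
noetherian commonly graded AS-Gorenstein algebra has a balanced dualizing
complex. One Hom-tensor adjunction shows that the left and the right Ext functors
on finite-dimensional modules are represented by the same bimodule. The five lemma
then shows that the Matlis dual of this bimodule is invertible, and the theorem
follows. The argument uses neither biduality nor local duality. It also gives
the invertibility without assuming that the algebra is Ext-finite or has finite
injective dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The purpose of this article is to simplify the construction of balanced dualizing
complexes over Artin-Schelter Gorenstein (AS-Gorenstein for short) algebras that
need not be connected. Following \cite{CKWZ}, a locally finite $\mathbb{Z}$-graded
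algebra is called commonly graded if it vanishes in all sufficiently negative
degrees. Graded endomorphism rings of finitely generated modules over connected
graded algebras are typical examples.

Yekutieli \cite{Y} introduced balanced dualizing complexes and constructed them
over noetherian connected graded AS-Gorenstein algebras, by twisting a shift of
the algebra by an automorphism. Van den Bergh \cite{VdB} found a general criterion
for their existence in the connected case. Beyond that case,
Mart\'inez-Villa \cite{V} treated $\mathbb{N}$-graded algebras whose degree zero
part is a product of copies of the base field. Iyama, Kimura and Ueyama
\cite[Section 2]{IKU} proved local duality and the invertibility of the canonical
module for noetherian basic $\mathbb{N}$-graded AS-Gorenstein algebras. The
general statement, which we reprove, is due to Li and Wu \cite[Theorem 4.12]{LW}.

\begin{theorem}[Theorem \ref{main}]\label{intro main}
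If $A$ is a noetherian commonly graded AS-Gorenstein algebra of dimension $d$, then
$D(R^d\Gamma_A(A))[d]$ is a balanced dualizing complex of $A$.
\end{theorem}

Here $D$ is the Matlis dual, and $\Gamma_A$ is the torsion functor for the graded
Jacobson radical $J$. The proof in \cite{LW} analyzes the minimal injective
resolutions of ${}_AA$ and $A_A$, and makes their torsion parts into bimodules by
lifting multiplications. It identifies these two bimodules through a commonly
graded version of the local cohomology theory of \cite{VdB}. It then obtains
invertibility over $A/J$ from a characterization theorem based on biduality, and
lifts it to $A$ by a criterion of Reyes and Rogalski \cite{RR}.

We replace these steps by a single observation. Put $T=\gExt_A^d(-,A)$ and
$T'=\gExt_{A^o}^d(-,A)$. For a finite-dimensional left module $M$ and a
finite-dimensional right module $N$, the spaces
\[
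\gHom_{A^o}(N,TM)\quad\text{and}\quad \gHom_A(M,T'N)
\]
are isomorphic, because both are $\gExt^d_{A^e}(M\otimes N,A)$. Letting $M$ and $N$
run through the quotients $A/J^n$ shows that one bimodule $E$ represents both $T$
and $T'$. The projectivity of $D(E)$ and the computation of its endomorphism rings
then reduce, by the five lemma, to statements about simple modules. Only textbook
homological algebra is needed, and the argument proves more.

\begin{theorem}[Propositions \ref{one bimodule}, \ref{invertible} and \ref{balanced}]
\label{intro general}
Let $A$ be a commonly graded algebra with $\dim_k J/J^2<\infty$. Suppose that for
every graded simple module, left or right, $\gExt^i(-,A)$ is zero for $i\neq d$ and
is graded simple for $i=d$. Then there is an invertible graded $(A,A)$-bimodule $U$
such that, in $\D(\Gr A^e)$,
\[
R\Gamma_A(A)\cong D(U)[-d]\cong R\Gamma_{A^o}(A)
\quad\text{and}\quad
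R\Gamma_A(U[d])\cong D(A)\cong R\Gamma_{A^o}(U[d]).
\]
\end{theorem}

In \cite[Propositions 4.6 and 4.8]{LW} the bimodule $U$ is obtained under the
further assumptions that $A$ is Ext-finite and has finite injective dimension on
both sides.

Several of the ideas have earlier sources. The adjunction above is a
finite-length form of the way Van den Bergh compares left and right local
cohomology through $A^e$ \cite[Section 4]{VdB}. Passing to the limit over the
quotients $A/J^n$ goes back to Yekutieli (see \cite{Y,Y2}), and induction on length
is applied to $T$ in \cite{V}. Proposition \ref{invertible} is a graded form of
standard arguments on Morita duality \cite[\S\S 23--24]{AF}, a subject linked with
dualizing complexes in \cite{WZ,CWZ}. The simplification lies in applying the
adjunction first, on finite-dimensional modules, where no theory of local
cohomology is required.

The article is organized as follows. Section \ref{Preliminaries} contains the
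definitions and three elementary lemmas. In Section \ref{AS}, we construct $E$ and
prove that its dual is invertible. In Section \ref{Existence}, we prove Theorem
\ref{intro main}, and afterwards recover the characterizations of AS-Gorenstein
algebras in \cite[Theorem 1.1]{LW}.

\section{Preliminaries}\label{Preliminaries}

\subsection{Notations and Conventions}
We work over a field $k$, and $\otimes$ means $\otimes_k$. Throughout, $A$ is a
commonly graded algebra, that is, $\dim_kA_i<\infty$ for all $i$ and $A_i=0$ for
$i\ll0$. Right modules are regarded as modules over the opposite algebra $A^o$, and
bimodules as modules over $A^e=A\otimes A^o$. The graded Jacobson radical $J$ is the
common annihilator of the graded simple left modules, or equivalently of the graded
simple right modules.

All modules are graded, and words such as simple, socle, injective and projective
refer to the category $\Gr A$ of graded modules with maps of degree $0$. We write
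$\gr A$ and $\fd A$ for the full subcategories of finitely generated and of
finite-dimensional modules. The space $\gHom_A(M,N)$ is spanned by the homogeneous
$A$-linear maps of all degrees, and $\gExt^i_A$ denotes its derived functors. The
Matlis dual $D=\gHom_k(-,k)$ is exact and is a duality on locally finite modules.
Since $\gHom_A(-,D(A))\cong D(-)$, the module $D(A)$ is injective.

Naturality always refers to homogeneous maps of every degree. Thus a natural
isomorphism, evaluated at a bimodule such as $A/J^n$, also respects the action
induced by the second module structure.

\subsection{Commonly Graded Algebras}
The first lemma is known (see \cite[Section 3]{CKWZ} and \cite[Section 2]{LW}). We
include its proof to keep the article self-contained. Its right-hand version holds
by symmetry.

\begin{lemma}\label{radical}
\begin{itemize}
\item[(1)] Simple $A$-modules are finite-dimensional, and every $M\in\fd A$ is
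killed by a power of $J$.
\item[(2)] For each $m$, we have $J^n\subseteq A_{\geqslant m}$ for $n\gg0$.
\item[(3)] If $\dim_kJ/J^2<\infty$, then every $A/J^n$ is finite-dimensional. This
is the case when $A$ is noetherian.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $b\geqslant0$ with $A_i=0$ for $i<-b$.

(1) A simple module is generated by any of its nonzero homogeneous elements. So it is
locally finite, and any two degrees in which it is nonzero differ by at most $b$.
Hence it is finite-dimensional and is killed by $A_{>b}$. A module of length $n$ is
killed by $J^n$.

(2) The module $A/AA_{\geqslant m+b}$ is finite-dimensional. By (1),
$J^n\subseteq AA_{\geqslant m+b}\subseteq A_{\geqslant m}$ for $n\gg0$.

(3) We saw that $A_{>b}\subseteq J$, so $A/J$ is finite-dimensional. For
$n\geqslant1$, the space $J^n/J^{n+1}$ is a quotient of $(J/J^2)^{\otimes n}$. If $A$
is noetherian, then $J/J^2$ is finitely generated over $A/J$.
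\end{proof}

\begin{lemma}\label{five}
Let $\eta$ be a natural transformation between two exact functors on $\fd A$, both
covariant or both contravariant. If $\eta_M$ is an isomorphism for all simple $M$,
then $\eta$ is an isomorphism.
\end{lemma}
\begin{proof}
Use induction on length and the five lemma.
\end{proof}

\subsection{Local Cohomology and Balanced Dualizing Complexes}
For $M\in\Gr A$, put
\[
\Gamma_A(M)=\{x\in M\mid J^nx=0\text{ for }n\gg0\}=\varinjlim_n\gHom_A(A/J^n,M),
\]
and call $M$ torsion if $\Gamma_A(M)=M$. Bounded-above modules are torsion by Lemma
\ref{radical} (2). The derived functor $R\Gamma_A$ on $\D^+(\Gr A^e)$ can be computed
with any left-bounded resolution by bimodules that are injective as left modules.
The functors $\Gamma_{A^o}$ and $R\Gamma_{A^o}$ are defined symmetrically.

\begin{lemma}\label{adjunction}
For $M\in\Gr A$, $N\in\Gr A^o$ and $I\in\Gr A^e$, there are natural isomorphisms
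\[
\gHom_{A^o}(N,\gHom_A(M,I))\cong\gHom_{A^e}(M\otimes N,I)
\cong\gHom_A(M,\gHom_{A^o}(N,I)).
\]
If $I$ is injective in $\Gr A^e$, then $\gHom_A(M,I)$ is an injective right module and
$\gHom_{A^o}(N,I)$ is an injective left module. In particular, $I$ is injective on
each side.
\end{lemma}
\begin{proof}
The isomorphisms are Hom-tensor adjunction. If $I$ is injective, the middle term is
exact in $M$ and in $N$, because $k$ is a field. For the last assertion take $M=A$ or
$N=A$.
\end{proof}

\begin{definition}[\cite{Y}]\label{dualizing}
Let $A$ be noetherian. A complex $R\in\D^b(\Gr A^e)$ is a dualizing complex if
\begin{itemize}
\item[(1)] its injective dimension is finite on each side;
\item[(2)] its cohomology is finitely generated on each side;
\item[(3)] the canonical maps $A\to R\gHom_A(R,R)$ and $A\to R\gHom_{A^o}(R,R)$ are
isomorphisms in $\D(\Gr A^e)$.
\end{itemize}
It is balanced if in addition $R\Gamma_A(R)\cong D(A)\cong R\Gamma_{A^o}(R)$ in
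$\D(\Gr A^e)$.
\end{definition}

\section{Commonly Graded AS-Gorenstein Algebras}\label{AS}
In this section we construct the bimodule $E$ and prove that $D(E)$ is invertible.
Recall that $T=\gExt^d_A(-,A)$ and $T'=\gExt^d_{A^o}(-,A)$.

\begin{definition}[{\cite[Definition 3.3]{LW}}]\label{AS def}
The algebra $A$ is AS-Gorenstein of dimension $d$ if
\begin{itemize}
\item[(1)] both ${}_AA$ and $A_A$ have injective dimension $d$;
\item[(2)] for $i\neq d$, the functors $\gExt^i_A(-,A)$ and $\gExt^i_{A^o}(-,A)$ vanish
on simple modules;
\item[(3)] $T$ and $T'$ induce a bijection between the isomorphism classes of simple
left modules and those of simple right modules.
\end{itemize}
\end{definition}

In the rest of this section we assume only the hypothesis of Theorem
\ref{intro general}:
\begin{itemize}
\item[$\mathbf{(H)}$] $\dim_kJ/J^2<\infty$, condition (2) above holds, and both $T$ and
$T'$ take simple modules to simple modules.
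\end{itemize}
This hypothesis is left-right symmetric. By Lemma \ref{radical} (3), it holds for every
noetherian AS-Gorenstein algebra of dimension $d$.

By induction on length, $\gExt_A^i(-,A)$ vanishes on $\fd A$ for $i\neq d$, and so $T$
is an exact contravariant functor from $\fd A$ to $\fd A^o$. The same applies to $T'$.
Since $R^i\Gamma_A(A)=\varinjlim_n\gExt^i_A(A/J^n,A)$, we have
$R\Gamma_A(A)\cong E[-d]$ and $R\Gamma_{A^o}(A)\cong E'[-d]$ in $\D(\Gr A^e)$, where
\[
E=\varinjlim_n T(A/J^n)\quad\text{and}\quad E'=\varinjlim_n T'(A/J^n).
\]
The transition maps are injective by exactness. Thus $E$ and $E'$ are increasing
unions of finite-dimensional sub-bimodules, and they are torsion on both sides.

\begin{proposition}\label{one bimodule}
Assume $\mathbf{(H)}$. Then $E\cong E'$ as bimodules. Moreover,
$T\cong\gHom_A(-,E)$ on $\fd A$, and $T'\cong\gHom_{A^o}(-,E)$ on $\fd A^o$.
\end{proposition}
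\begin{proof}
Let $I^\bullet$ be an injective resolution of $A$ in $\Gr A^e$, and let $M\in\fd A$ and
$N\in\fd A^o$. By Lemma \ref{adjunction}, $\gHom_A(M,I^\bullet)$ is a left-bounded
complex of injective right modules, and its only cohomology is $TM$, in degree $d$.
Hence
\[
H^d\gHom_{A^o}(N,\gHom_A(M,I^\bullet))\cong\gHom_{A^o}(N,TM).
\]
The same holds with the sides interchanged. So taking $H^d$ in Lemma \ref{adjunction}
gives
\begin{equation}\label{swap}
\gHom_{A^o}(N,TM)\cong\gHom_A(M,T'N),
\end{equation}
naturally in $M$ and $N$.

Put $N=A/J^n$ and pass to the direct limit. On the left we get $TM$, which is torsion.
On the right we get $\gHom_A(M,E')$, since the image of any map $M\to E'$ lies in some
$T'(A/J^n)$. Therefore
\[
TM\cong\gHom_A(M,E')
\]
as right modules, naturally in $M$. Now put $M=A/J^m$ and pass to the limit again. This
gives an isomorphism of bimodules $E\cong\Gamma_A(E')=E'$. The assertion about $T$
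follows, and the one about $T'$ is symmetric.
\end{proof}

Write $(-)^\vee$ for either $\gHom_A(-,E)$ or $\gHom_{A^o}(-,E)$. By Proposition
\ref{one bimodule}, both functors are exact on finite-dimensional modules and take
simple modules to simple modules. Put $U=D(E)$.

\begin{proposition}\label{invertible}
Assume $\mathbf{(H)}$.
\begin{itemize}
\item[(1)] $E$ is locally finite, and $U$ is finitely generated projective on each side.
\item[(2)] The evaluation map $M\to M^{\vee\vee}$ is bijective for every
finite-dimensional left or right module $M$.
\item[(3)] The multiplication maps from $A$ to $\gHom_{A^o}(E,E)$, $\gHom_A(E,E)$,
$\gHom_A(U,U)$ and $\gHom_{A^o}(U,U)$ are isomorphisms of bimodules.
\item[(4)] $U$ is an invertible bimodule.
\end{itemize}
\end{proposition}
\begin{proof}
By symmetry it suffices to treat one side in (1)--(3).

(1) The socle $L$ of ${}_AE$ is contained in $(A/J)^\vee$, so it is finite-dimensional.
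Choose a surjection $F\to D(L)$ from a finitely generated free right module. Then $L$
embeds in the injective module $D(F)$, so the injective hull $Q$ of $L$ is a direct
summand of $D(F)$. In particular $Q$ is bounded-above, hence torsion.

Extend the inclusion $L\to Q$ to a map $\varphi:E\to Q$. It is bijective on socles, so
$\gHom_A(M,\varphi)$ is bijective for simple $M$. By Lemma \ref{five}, it is bijective
for all $M\in\fd A$, and in particular for $M=A/J^n$. Since $E$ and $Q$ are torsion,
$\varphi$ is an isomorphism. Thus $E$ is locally finite and $U_A\cong D(Q)$ is a direct
summand of $F$.

(2) If $M$ is simple, then $M^\vee\neq0$, so evaluation is a nonzero map between the
simple modules $M$ and $M^{\vee\vee}$. Apply Lemma \ref{five}.

(3) Identify $(A/J^n)^\vee$ with the sub-bimodule $E^{(n)}=\{x\in E\mid J^nx=0\}$. For
the left module $M=A/J^n$, part (2) says that left multiplication is an isomorphism
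$A/J^n\to\gHom_{A^o}(E^{(n)},E)$. Since $E=\bigcup_nE^{(n)}$, in each degree $j$ we get
\[
\gHom_{A^o}(E,E)_j=\varprojlim_n\gHom_{A^o}(E^{(n)},E)_j
\cong\varprojlim_n(A/J^n)_j=A_j,
\]
where the last equality is Lemma \ref{radical} (2). Thus the bimodule map
$A\to\gHom_{A^o}(E,E)$ is bijective. As $E$ is locally finite, $D$ gives a bijection
$\gHom_{A^o}(E,E)\to\gHom_A(U,U)$, and it takes left multiplication by $a$ to right
multiplication by $a$. So $A\to\gHom_A(U,U)$ is bijective too.

(4) By (1) and (3), there are bimodule isomorphisms
\[
\gHom_A(U,A)\otimes_AU\cong\gHom_A(U,U)\cong A,\qquad
U\otimes_A\gHom_{A^o}(U,A)\cong\gHom_{A^o}(U,U)\cong A.
\]
So $U$ has both a left and a right inverse.
\end{proof}

\section{Existence of Balanced Dualizing Complexes}\label{Existence}
We keep the notations $E=R^d\Gamma_A(A)$ and $U=D(E)$. The next proposition completes
the proof of Theorem \ref{intro general}.

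\begin{proposition}\label{balanced}
Assume $\mathbf{(H)}$. Then $R\Gamma_A(U[d])\cong D(A)\cong R\Gamma_{A^o}(U[d])$ in
$\D(\Gr A^e)$.
\end{proposition}
\begin{proof}
Let $I^\bullet$ be an injective resolution of $A$ in $\Gr A^e$. By Proposition
\ref{invertible} (1), ${}_AU$ is a direct summand of a finite sum of shifts of $A$.
Hence $I^\bullet\otimes_AU$ is a resolution of $U$ by bimodules that are injective as
left modules, and the canonical map
$\Gamma_A(I^\bullet)\otimes_AU\to\Gamma_A(I^\bullet\otimes_AU)$ is bijective. As ${}_AU$
is flat, it follows that $R\Gamma_A(U[d])\cong E\otimes_AU$. By adjunction and
Proposition \ref{invertible} (3),
\[
D(E\otimes_AU)\cong\gHom_{A^o}(E,D(U))\cong\gHom_{A^o}(E,E)\cong A
\]
as bimodules. So $E\otimes_AU$ is locally finite and is isomorphic to $D(A)$. Since
$E\cong E'$, the same argument on the other side gives
$R\Gamma_{A^o}(U[d])\cong U\otimes_AE\cong D(A)$.
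\end{proof}

\begin{theorem}\label{main}
If $A$ is a noetherian commonly graded AS-Gorenstein algebra of dimension $d$, then
$U[d]=D(R^d\Gamma_A(A))[d]$ is a balanced dualizing complex of $A$.
\end{theorem}
\begin{proof}
The hypothesis $\mathbf{(H)}$ holds. By Proposition \ref{invertible} (1), $U$ is finitely
generated projective on each side. So it has finite injective dimension on each side,
because $A$ does. This gives conditions (1) and (2) of Definition \ref{dualizing}. By
projectivity, condition (3) is Proposition \ref{invertible} (3). Finally, $U[d]$ is
balanced by Proposition \ref{balanced}.
\end{proof}

The characterizations in \cite[Theorem 1.1]{LW}, which extend \cite[Theorem 5.2]{RR},
were not needed above. For completeness we deduce them now. The implication
(4) $\Rightarrow$ (1) rests on biduality, as it does in those papers.

\begin{corollary}
Let $A$ be a noetherian commonly graded algebra of injective dimension $d$ on both
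sides. Put $S=A/J$, and assume that $\gExt_A^i(S,A)=0$ for $i\neq d$. The following are
equivalent.
\begin{itemize}
\item[(1)] $A$ is AS-Gorenstein.
\item[(2)] $T$ is a duality between $\fd A$ and $\fd A^o$.
\item[(3)] $T$ is a duality between $\gr S$ and $\gr S^o$.
\item[(4)] $(TS)J=0$, and $TS$ is isomorphic as a right module to an invertible graded
$(S,S)$-bimodule.
\item[(5)] $(TS)J=0$, and the graded $(S,S)$-bimodule $TS$ is invertible.
\end{itemize}
\end{corollary}
\begin{proof}
The algebra $S$ is finite-dimensional with zero graded radical. So $\gr S$ consists of
the semisimple objects of $\fd A$, and every simple module is a summand of a shift of $S$.

(1) $\Rightarrow$ (2). Use Propositions \ref{one bimodule} and \ref{invertible} (2).

(2) $\Rightarrow$ (3). A duality preserves semisimple objects.

(3) $\Rightarrow$ (5). The right module $TS$ lies in $\gr S^o$. It is a projective
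generator up to shifts because $T$ is dense, and $S\to\gHom_{S^o}(TS,TS)$ is bijective
because $T$ is fully faithful. So $TS$ is invertible by graded Morita theory.

(5) $\Rightarrow$ (4). This is immediate.

(4) $\Rightarrow$ (1). By (4), $TM$ is semisimple for every simple left module $M$, and
every simple right module $N$ is a summand of some such $TM$. Since $A$ is noetherian of
finite injective dimension, every finitely generated left or right module $X$ satisfies
$X\cong R\gHom(R\gHom(X,A),A)$ (see \cite[Proposition 1.3]{YZ}). For $X=M$ this gives
$T'TM\cong M$ and $\gExt^i_{A^o}(TM,A)=0$ for $i\neq d$. Hence $\gExt^i_{A^o}(N,A)=0$ for
$i\neq d$, and then $X=N$ gives $T'N\neq0$. As $T'TM$ is simple, $TM$ has exactly one
simple summand. So $T$ and $T'$ are mutually inverse on isomorphism classes of simple
modules.
\end{proof}

\end{document}
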